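# A short proof of $L^2$-contraction and decay for scalar viscous shocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Vasseur proved that viscous shocks of near-quadratic scalar conservation laws are $L^2$-contractive up to a shift, and that $L^1\cap L^2$ perturbations of any size decay like $t^{-1/4}$. We prove this from one energy inequality and two pointwise inequalities. The proof uses no change of variables along the profile, no spectral theory and no bound on the shift, and all constants are explicit. It covers the fluxes $au^2+g(u)$ with $\|g''\|_\infty<2a/3$, and we show that the constant $2/3$ is optimal.

## 1. The theorem

Consider
$$U_t+A(U)_x=U_{xx},\qquad U(0,\cdot)=U_0,\qquad t>0,\ x\in\mathbb R, \tag{1}$$
where $A\in C^2(\mathbb R)$ and $0<m\le A''\le M$. Fix $u_->u_+$, and put $\delta=u_--u_+$ and $\sigma=(A(u_-)-A(u_+))/\delta$. Let $S$ be a viscous shock profile:
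$$S'=A(S)-A(u_-)-\sigma(S-u_-),\qquad S(\pm\infty)=u_\pm .$$
Then $\rho:=-S'$ is positive and $\int\rho=\delta$. Integrals without limits are over $\mathbb R$, and we write
$$\|v\|_p=\|v\|_{L^p(\mathbb R)},\qquad \bar v=\frac1\delta\int v\rho .$$

A *solution* of (1) is a distributional solution in the energy class
$$U(t,\cdot+\sigma t)-S\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1).$$
Every $U_0\in S+L^2$ has exactly one such solution. This standard fact is recalled in the appendix.

**Theorem.** *Assume $\theta:=2-M/m\ge0$. Let $U$ be a solution with $w_0:=U_0-S\in L^2$. Define $w$ and the shift $X$ by*
$$w(t,x)=U(t,x+X(t))-S(x),\qquad \dot X=\sigma+\frac M2\,\bar w,\qquad X(0)=0. \tag{2}$$
*Then for all $t\ge0$,*
$$\|w(t)\|_2^2+\theta\int_0^t\|w_x\|_2^2\,d\tau\le\|w_0\|_2^2 . \tag{3}$$
*If also $w_0\in L^1$, then*
$$\|w(t)\|_2\le\frac{K\|w_0\|_2}{\big(K^4+2\theta t\,\|w_0\|_2^4\big)^{1/4}},\qquad K:=\|w_0\|_1+\frac{\|w_0\|_2^2}{\delta}+\frac8m . \tag{4}$$

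### The Kang–Vasseur theorem as a special case

Theorem 1.1 of [KV1] concerns $A(u)=au^2+g(u)$ with $\|g''\|_\infty<2a/11$. Take
$$m=2a-\|g''\|_\infty,\qquad M=2a+\|g''\|_\infty .$$
Then (2) is exactly the shift of [KV1], and $\theta>0$ is the weaker hypothesis $\|g''\|_\infty<2a/3$. Thus (3) contains their contraction estimate.

To put the decay estimate in their form, let $\theta>0$ and $\varepsilon>0$, and set
$$C_0=C\big(1+\|w_0\|_1+\|w_0\|_2^2\big),\qquad C=\varepsilon^{-1}(2\theta)^{-1/4}\max\{1,1/\delta,8/m\}.$$
By (4), $\|w(t)\|_2\le\|w_0\|_2$ and $t^{1/4}\|w(t)\|_2\le\varepsilon C_0$. Multiplying these by $C_0$ and $\|w_0\|_2$ respectively and adding gives
$$\|w(t)\|_2\le(1+\varepsilon)\,\frac{C_0\|w_0\|_2}{C_0+t^{1/4}\|w_0\|_2}. \tag{5}$$

The estimate proved in [KV1, end of §3] is (5) with prefactor $2$. The statement of Theorem 1.1 in the arXiv version omits this prefactor. That is a misprint: with prefactor $1$ the inequality is false, as §3.1 shows. We obtain it with every prefactor greater than $1$.

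### Previous proofs

The proof in [KV1] has two main parts.

- **Contraction.** One changes variables to $y=S(x)$, estimates the Jacobian, and applies a weighted Poincaré inequality on $[u_+,u_-]$. That inequality is proved, with constant $5/6$, by a long computation with iterated integrals.
- **Decay.** One quotes the $L^1$-contraction theorem. One then bounds $|X(t)-\sigma t|$ by studying the growth of $\tau\mapsto\|S(\cdot-\tau)-S\|_2^2$. This gives an $L^1$ bound for $w$, and interpolation gives the rate.

Kang and Vasseur later obtained the sharp Poincaré constant $1/2$ by expanding in Legendre polynomials [KV2, Lemma 2.9]. Kang and Oh [KO] used it to reach the range $\|g''\|_\infty<2a/3$, in a paper on planar shocks of moderate strength. The strength restriction enters only through the transverse variables. In one dimension their argument is the simplest earlier proof of the whole theorem that I know, and it keeps all the steps above.

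The change of variables and the Legendre inequality are also used in recent work on the KdV–Burgers equation [CEKS]. For the quadratic flux, Barker, Bronski, Hur and Yang [BBHY] obtain contraction in another way, by counting bound states of a Schrödinger operator and analysing a rank-one perturbation.

### What is new

The shift and the general plan come from [KV1], and the last step is Nash's argument [N]. The simplifications are as follows.

1. **The analysis of the shift is removed.** A pointwise inequality bounds $\|w\|_1$ directly, for an arbitrary shift (Lemma 3). It also gives the explicit constant $K$.
2. **Coercivity is one completed square in the variable $x$** (Lemma 2). This replaces the change of variables and the weighted Poincaré lemma. The inequality itself is a case of the Brascamp–Lieb inequality [BL, Theorem 4.1], because $(-\log\rho)''=A''(S)\rho$. Our proof is the classical Jacobi substitution, in the spirit of their one-dimensional argument, using the profile itself as the comparison function.
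3. **The $L^1$-contraction theorem is not quoted.** The same energy inequality (Lemma 1) gives both the $L^2$ and the $L^1$ estimate.

In §3.2 we also show that the condition $M\le2m$ is sharp. To my knowledge, this fact and Lemma 3 are new.

## 2. Proof

Replace $U(t,x)$ by $U(t,x+\sigma t)$, $X$ by $X-\sigma t$, and $A(u)$ by $A(u)-A(u_-)-\sigma(u-u_-)$. This leaves $w$ and $A''$ unchanged. So from now on
$$\sigma=0,\qquad A(u_\pm)=0,\qquad \rho=-A(S),\qquad S''=-A'(S)\rho .$$

In particular $\rho,\rho'\in L^1\cap L^\infty$. Hence
$$\delta\,\bar w=\int U(t,x)\rho(x-X)\,dx-\int S\rho$$
is continuous in $(t,X)$ and Lipschitz in $X$, locally uniformly in $t$. So (2) has a unique global $C^1$ solution.

**Lemma 1.** *Let $X$ be any locally Lipschitz function and $w=U(t,\cdot+X(t))-S$. Let $\eta\in C^2(\mathbb R)$ be convex, with $\eta(0)=\eta'(0)=0$ and $\eta''$ bounded. Then $\int\eta(w)$ is locally absolutely continuous in $t\ge0$, and for almost every $t$,*
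$$\frac d{dt}\int\eta(w)+\int\eta''(w)w_x^2\le\int\Big(M\big(w\eta'(w)-\eta(w)\big)-\dot X\eta'(w)\Big)\rho .$$

*Proof.* The function $w$ solves
$$w_t+\big(A(S+w)-A(S)\big)_x=w_{xx}+\dot X(w_x-\rho).$$
We have $|A(S+w)-A(S)|\le C(|w|+w^2)$ and $\|w^2\|_2\le\|w\|_2\|w\|_{H^1}$. So $w\in L^2_tH^1$ and $w_t\in L^2_tH^{-1}$ locally in time, and the usual chain rule allows us to test the equation with $\eta'(w)$.

Put $Q(s,z)=\int_0^z\eta''(y)\big(A(s+y)-A(s)\big)\,dy$. Then
$$\eta''(w)w_x\big(A(S+w)-A(S)\big)=\partial_x\big[Q(S,w)\big]+Q_s(S,w)\rho .$$
The derivatives $\partial_x[Q(S,w)]$ and $\partial_x[\eta(w)]$ integrate to zero, so
$$\frac d{dt}\int\eta(w)+\int\eta''(w)w_x^2=\int\big(Q_s(S,w)-\dot X\eta'(w)\big)\rho . \tag{6}$$
Finally, $A''\le M$ gives, for either sign of $z$,
$$Q_s(s,z)=\int_0^z\eta''(y)\big(A'(s+y)-A'(s)\big)\,dy\le M\int_0^zy\,\eta''(y)\,dy=M\big(z\eta'(z)-\eta(z)\big).\qquad\square$$

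**Lemma 2.** *For every $v\in H^1(\mathbb R)$,*
$$m\int(v-\bar v)^2\rho\le\int (v')^2 .$$

*Proof.* By density we may take $v\in C_c^\infty$. By Rolle's theorem, $A'$ vanishes at some point $c=S(x_0)$ of $(u_+,u_-)$. The function $\phi=S-c$ satisfies
$$-\phi\phi''=(S-c)\big(A'(S)-A'(c)\big)\rho\ge m\phi^2\rho .$$
Its only zero is $x_0$, and that zero is simple. So $v-v(x_0)=\phi\psi$ with $\psi$ bounded and $C^1$. Expanding $v'=\phi'\psi+\phi\psi'$ gives
$$(v')^2-(\phi\phi'\psi^2)'=(\phi\psi')^2-\phi\phi''\psi^2\ge m\big(v-v(x_0)\big)^2\rho .$$
Since $\phi'\to0$ at $\pm\infty$, integration yields $\int(v')^2\ge m\int(v-v(x_0))^2\rho$. The lemma follows because $k=\bar v$ minimises $\int(v-k)^2\rho$. $\square$

The idea of the next lemma is that the difference $q$ of two translates of the *inviscid* shock takes only the values $0,\pm\delta$. So $|q|=q^2/\delta$, however far apart the translates are.

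**Lemma 3.** *Let $u\in S+(L^1\cap L^2)$, let $\xi\in\mathbb R$, and put $v=u(\cdot+\xi)-S$. Then*
$$\|v\|_1\le\|u-S\|_1+\frac{\|v\|_2^2}\delta+\frac8m .$$

*Proof.* For $z\in\mathbb R$ and $q\in\{0,\pm\delta\}$,
$$|z|\le z^2/\delta+|z-q| . \tag{7}$$
This is clear if $q=0$ or $|z|\ge\delta$. Otherwise $|z|-z^2/\delta=\frac{|z|}\delta(\delta-|z|)\le\delta-|z|\le|z-q|$.

Let $H(x)\in\{u_-,u_+\}$ be an end state nearest to $S(x)$. Apply (7) with $z=v$ and $q=H(\cdot+\xi)-H$, and integrate. Since $v-q=(u-H)(\cdot+\xi)-(S-H)$, we get
$$\|v\|_1\le\|v\|_2^2/\delta+\|u-S\|_1+2\|S-H\|_1 .$$

It remains to see that $\|S-H\|_1\le4/m$. The function $A(s)+\frac m2(u_--s)(s-u_+)$ is convex and vanishes at $u_\pm$, so it is nonpositive between them. Hence
$$\rho\ge\frac m2(u_--S)(S-u_+)\ge\frac{m\delta}4|S-H| .$$
Integrate and use $\int\rho=\delta$. $\square$

**Proof of the contraction (3).** Let $E=\|w\|_2^2$. Apply Lemma 1 with $\eta(z)=z^2$ and $\dot X=M\bar w/2$, and then Lemma 2:
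$$E'+2\|w_x\|_2^2\le M\int(w^2-\bar ww)\rho=M\int(w-\bar w)^2\rho\le\frac Mm\|w_x\|_2^2 .$$
Thus
$$E'\le-\theta\|w_x\|_2^2, \tag{8}$$
and (3) follows by integration.

**Proof of the decay (4).** Apply Lemma 1 with the zero shift and $\eta(z)=\sqrt{z^2+\kappa^2}-\kappa$, where $\kappa>0$. Here $0\le\eta(z)\le|z|$ and $z\eta'-\eta=\kappa-\kappa^2/\sqrt{z^2+\kappa^2}\le\kappa$. Therefore
$$\int\eta(U(t)-S)\le\|w_0\|_1+M\delta\kappa t .$$
Letting $\kappa\to0$, Fatou's lemma gives $\|U(t)-S\|_1\le\|w_0\|_1$. By Lemma 3 and (3), it follows that $\|w(t)\|_1\le K$.

Next, $w(x)^2=\int_{-\infty}^xww_x-\int_x^\infty ww_x\le\|w\|_2\|w_x\|_2$, so
$$E^4\le\|w\|_1^4\|w\|_\infty^4\le K^4E\,\|w_x\|_2^2 .$$
With (8) this gives $E'\le-\theta E^3/K^4$. If $E(t)=0$, then (4) is trivial. Otherwise $E>0$ on $[0,t]$, and integration gives
$$E(t)^{-2}\ge E(0)^{-2}+2\theta t/K^4,$$
which is (4). This completes the proof of the theorem. $\blacksquare$

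## 3. Sharpness

Nothing in this section is needed for the proof above. We keep the normalisation $\sigma=0$.

### 3.1. The prefactor in (5) cannot be 1

Take $U_0=S(\cdot+1)$, so that $0\ne w_0\in L^1\cap L^2$. The solution is stationary, and $w(t)=S(\cdot+1+X(t))-S$. Hence, as $t\to0$,
$$\|w(t)\|_2\ge\|w_0\|_2-\|\rho\|_2|X(t)|=\|w_0\|_2-O(t).$$
For any $C_0>0$, on the other hand,
$$\frac{C_0\|w_0\|_2}{C_0+t^{1/4}\|w_0\|_2}=\|w_0\|_2-\frac{\|w_0\|_2^2}{C_0}\,t^{1/4}+O(t^{1/2}).$$
So (5) with $\varepsilon=0$ fails for small $t>0$.

### 3.2. The condition $M\le2m$ cannot be weakened

Kang and Vasseur constructed a strictly convex flux for which contraction fails [KV1, Theorem 1.2]. The equality case of Lemma 2 locates the exact threshold.

**Proposition.** *Let $M>2m>0$ and $u_->u_+$. There are a smooth flux with $m\le A''\le M$ and a datum $U_0\in S+C_c^\infty$ such that, for every Lipschitz $X$ with $X(0)=0$,*
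$$\|U(t,\cdot+X(t))-S\|_2>\|U_0-S\|_2\qquad\text{for all sufficiently small }t>0 .$$

*Proof.* Choose a smooth $A$ with $m\le A''\le M$, equal to $\frac m2(s-u_-)(s-u_+)$ on $[u_+,u_-]$, and with $A''=M$ outside a bounded interval. Use the notation of Lemma 2, and translate so that $x_0=0$. Then $\phi=-\frac\delta2\tanh(m\delta x/4)$ is odd, $\rho$ is even, and $\phi''=-m\phi\rho$. Hence $\int(\phi')^2=m\int\phi^2\rho$.

Let $\chi\in C_c^\infty$ be even with $\chi(0)=1$, and put $v=\phi\,\chi(\cdot/R)$. Then $\bar v=0$. As $R\to\infty$, we have $v'\to\phi'$ in $L^2$, so
$$M\int v^2\rho-2\int(v')^2\longrightarrow(M-2m)\int\phi^2\rho>0 .$$
Fix $R$ so that the left side is positive.

For $\eta(z)=z^2$, identity (6) reads $E'=G(w)-2\delta\dot X\bar w$, where
$$G(w)=2\int\big(A(S+w)-A(S)-A'(S)w\big)\rho-2\int w_x^2 .$$
By dominated convergence, $\lambda^{-2}G(\lambda v)\to M\int v^2\rho-2\int(v')^2$ as $\lambda\to\infty$. Fix $\lambda$ with $G(\lambda v)>0$, and take $U_0=S+\lambda v$.

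For this datum $w(t)\to\lambda v$ in $H^1$ as $t\to0$ (see the appendix). So $G(w(t))\to G(\lambda v)>0$ and $\bar w(t)\to0$. Since $\dot X$ is bounded, $E'>0$ for almost every small $t$. $\square$

With $a=(M+m)/4$, this flux has the form $au^2+g(u)$ with $\|g''\|_\infty=(M-m)/2$. As $M$ decreases to $2m$, the ratio $\|g''\|_\infty/a$ decreases to $2/3$. So contraction holds whenever $\|g''\|_\infty\le2a/3$, and no larger constant works for all $g$.

## Appendix. The solution class

We recall the standard well-posedness argument. With $r=U-S$ and $F(r)=A(S+r)-A(S)$, equation (1) becomes
$$r(t)=e^{t\partial_x^2}w_0-\int_0^t\partial_xe^{(t-\tau)\partial_x^2}F(r(\tau))\,d\tau .$$
Since $A''$ is bounded, $F:L^2\to L^1+L^2$ is Lipschitz on bounded sets. For bounded $t$, the operator $\partial_xe^{t\partial_x^2}$ maps $L^1+L^2$ to $L^2$ with norm $O(t^{-3/4})$, and to $L^4$ with norm $O(t^{-7/8})$.

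The first bound and Banach's fixed point theorem give a unique solution $r\in C([0,T];L^2)$, with $T$ depending only on an upper bound for $\|w_0\|_2$. The second bound, together with $\|e^{t\partial_x^2}w_0\|_4=O(t^{-1/8})$, gives $r\in L^4_{t,x}$. Hence $F(r)\in L^2_{t,x}$, and the energy estimate for the linear heat equation gives $r\in L^2(0,T;H^1)$.

Lemma 1 with the zero shift gives $\frac d{dt}\|r\|_2^2\le M\|\rho\|_\infty\|r\|_2^2$, so the solution is global. If $A$ is smooth and $w_0\in H^1$, then $F$ is Lipschitz on bounded sets of $H^1$. The same fixed point argument then gives $r\in C([0,T];H^1)$ for small $T$.
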